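\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathcal T}
\def\re{\operatorname{Re}}
\def\dimH{\operatorname{dim_H}}
\def\diam{\operatorname{diam}}
\def\area{\operatorname{area}}
\def\length{\operatorname{length}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}

\title[Deficient poles and escaping sets]{Deficient poles and the Hausdorff
dimension of the escaping set of a meromorphic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be a meromorphic function of finite order for which $\infty$ is a
deficient value. We show that the escaping points in the Julia set of $f$
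form a set of Hausdorff dimension~$2$, provided that
$\liminf T(Kr,f)/T(r,f)>1$ for some~$K$. This applies in particular if $f$
has a second deficient value or is bounded on a curve tending to~$\infty$.
The growth condition cannot be omitted, even if the deficiency is maximal:
we construct a function of order zero with $\delta(\infty,f)=1$ whose
escaping set has Hausdorff dimension~$1$.
\end{abstract}
\maketitle

\section{Introduction and results}

Let $f$ be a transcendental meromorphic function in the plane. Its Fatou set
$F(f)$ is the largest open set on which the iterates $f^n$ are all defined
and form a normal family, and its Julia set is $J(f)=\C\setminus F(f)$. The
escaping set $I(f)$ consists of the points whose orbit avoids the poles and
tends to~$\infty$. It is never empty, and its boundary is $J(f)$. This is due
to Eremenko~\cite{Ere} for entire functions and to Dom\'{\i}nguez~\cite{Dom}
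in general. We write $\dimH$ for Hausdorff dimension and use the notation of
Nevanlinna theory~\cite{GO,Hay}. In particular,
\[
\delta(\infty,f):=\liminf_{r\to\infty}\frac{m(r,f)}{T(r,f)}
=1-\limsup_{r\to\infty}\frac{N(r,f)}{T(r,f)}
\]
is the deficiency of the poles. The maximum and minimum of $|f(z)|$ on
$|z|=r$ are denoted by $M(r,f)$ and $L(r,f)$.

McMullen~\cite{McM87} proved that the Julia set of $\lambda e^z$ has
Hausdorff dimension~$2$. The following theorem collects two extensions of
his result. Part~(i) was obtained independently by Bara\'nski~\cite{Bar} and
Schubert~\cite{Sch}, and part~(ii) by Bergweiler and Karpi\'nska~\cite{BKa}.
As usual, $B$ is the class of transcendental meromorphic functions whose
finite critical and asymptotic values form a bounded set.

\begin{theorema}
Let $f$ be a transcendental entire function. Then $\dimH(I(f)\cap J(f))=2$
in each of the following cases:
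\begin{itemize}
\item[(i)] $f\in B$ and $f$ has finite order;
\item[(ii)] there are $a,b,K>1$ such that, for large~$r$,
\[
a\log M(r,f)\leq \log M(Kr,f)\leq b\log M(r,f).
\]
\end{itemize}
\end{theorema}

Certain functions of genus zero were treated by Sixsmith~\cite{Six}. For the
dynamics of meromorphic functions with a direct or logarithmic singularity
over $\infty$ we refer to~\cite{BRS}.

In the presence of many poles the escaping set can be much smaller, as shown
by Bergweiler and Kotus~\cite{BKo}.

\begin{theoremb}
Let $f\in B$ have order $\rho<\infty$. If $\infty$ is not an asymptotic value
and the poles have multiplicity at most~$M$, then
$\dimH I(f)\leq 2M\rho/(2+M\rho)$.
\end{theoremb}

The functions in Theorem~B satisfy $\delta(\infty,f)=0$ by a theorem of
Teichm\"uller (see~\cite{BKo}), whereas $\delta(\infty,f)=1$ for entire
functions. This raises the question whether it is the scarcity of poles that
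is responsible for Theorem~A. Does the escaping set of a meromorphic function
of finite order have dimension $2$ when $\delta(\infty,f)>0$, or at least
when $\delta(\infty,f)=1$?

We show that the answer is positive under a one-sided growth condition, and
that without this condition it is negative in both cases.

\begin{theorem}\label{thm1}
Let $f$ be a meromorphic function of finite order with $\delta(\infty,f)>0$.
Suppose that
\begin{equation}\label{1a}
\liminf_{r\to\infty}\frac{T(Kr,f)}{T(r,f)}>1
\end{equation}
for some $K>1$. Then $\dimH(I(f)\cap J(f))=2$.
\end{theorem}

Nothing is assumed about the singular values or about the location and
multiplicity of the poles, and $\infty$ is not required to be an asymptotic
value. Proposition~\ref{minmod} below shows that~\eqref{1a} follows from a
bound for the minimum modulus. This gives the following result.

\begin{cor}\label{cor1}
Let $f$ be a transcendental meromorphic function of finite order such that
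\begin{equation}\label{1b}
\limsup_{r\to\infty}\frac{\log^+ L(r,f)}{T(r,f)}<\delta(\infty,f).
\end{equation}
Then $\dimH(I(f)\cap J(f))=2$.
\end{cor}

If $a\in\C$ is a deficient value, then $L(r,f)\leq|a|+1$ for large~$r$. Hence
we obtain a second corollary.

\begin{cor}\label{cor2}
Let $f$ be a transcendental meromorphic function of finite order with
$\delta(\infty,f)>0$. If $f$ has a finite deficient value, or is bounded on a
curve tending to~$\infty$, then $\dimH(I(f)\cap J(f))=2$.
\end{cor}

These results contain Theorem~A. Indeed, entire functions in $B$ are bounded
on a curve tending to~$\infty$ by~\cite{EL}. In case~(ii) the left inequality
implies~\eqref{1a}, since $T(r,f)\leq\log^+M(r,f)\leq 3T(2r,f)$, and the right
inequality implies that the order is finite.

Our second theorem gives the negative part of the answer.

\begin{theorem}\label{thm2}
For every $\eps>0$ there is a transcendental meromorphic function $f$ with
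$T(r,f)=O((\log r)^4)$ and $\delta(\infty,f)=1$ such that
\[
\dimH I(f)=1\quad\text{and}\quad \dimH J(f)\leq 1+\eps.
\]
\end{theorem}

Condition~\eqref{1a} forces the lower order to be positive. We do not decide
here whether positive lower order would suffice in Theorem~\ref{thm1}.

The proof of Theorem~\ref{thm1} uses a technique from~\cite{Ber,BKa}: an upper
bound for $f'/f$ shows that $f'/f$ is large on a set of substantial area, and
there $\log f$ can be inverted. We need the images to lie at radii where
$T(r,f)$ does not increase too quickly, and we achieve this by means of the
Poincar\'e inequality.

The function in Theorem~\ref{thm2} is a product of factors of rapidly
increasing degree, as is Bishop's entire function with a Julia set of
dimension~$1$. The escaping set of his example~\cite{Bis} has interior points.
We use the poles to make $f$ almost constant on certain annuli, and to send
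these annuli into an attracting basin. What remains resembles the Cantor sets
of circles of~\cite{McM88}.

\section{Preliminary lemmas}

We write $D(a,r)$ for the open disk with center $a$ and radius~$r$. The first
lemma is obtained by differentiating the Poisson--Jensen formula;
see~\cite{GO,Hay}.

\begin{lemma}\label{PJ}
Let $f$ be meromorphic and nonconstant, let $s\geq1$, and let $z_1,\dots,z_n$
be the zeros and poles of $f$ in $D(0,s)$, repeated according to multiplicity.
Then
\[
\frac{f'(z)}{f(z)}=\sum_{j=1}^n\frac{\pm1}{z-z_j}+H(z),
\]
where $H$ is holomorphic in $D(0,s)$ and
\[
|H(z)|\leq\frac{16\,T(s,f)+2n+O(1)}{s}\quad\text{for}\ |z|\leq \frac s2 .
\]
\end{lemma}

By the first fundamental theorem, the number $n$ occurring here satisfies
\begin{equation}\label{2a}
n\log\lambda\leq 2T(\lambda s,f)+O(1)\quad\text{for}\ \lambda>1.
\end{equation}
In both estimates the term $O(1)$ depends only on~$f$.

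Next we state a form of the Poincar\'e inequality~\cite[Section~7.8]{GT}.

\begin{lemma}\label{poincare}
Let $R$ be a rectangle, $1\leq p<\infty$ and $a>0$. There is a constant~$C$,
depending only on $p$, $a$ and the side lengths of~$R$, such that
$\|v\|_{L^p(R)}\leq C\|\nabla v\|_{L^p(R)}$ for every $v\in W^{1,p}(R)$ which
vanishes on a set of area at least~$a$.
\end{lemma}

The lower bound for the dimension will come from the following special case
of~\cite[Proposition~2.2]{McM87}.

\begin{lemma}\label{mcmullen}
For $k\geq0$ let $\mathcal V_k$ be a nonempty finite family of disjoint
compact subsets of $\C$ of positive area and of diameter at most~$d_k$.
Suppose that each member of $\mathcal V_{k+1}$ lies in a member of
$\mathcal V_k$, and that for some $\Delta>0$ we have
\[
\area\Bigl(V\cap\bigcup_{V'\in\mathcal V_{k+1}}V'\Bigr)\geq\Delta\area V
\quad\text{for all}\ k\geq 0,\ V\in\mathcal V_k .
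\]
If $(\log d_k)/k\to-\infty$, then $\bigcap_k\bigcup_{V\in\mathcal V_k}V$ has
Hausdorff dimension~$2$.
\end{lemma}

We also need Koebe's theorems. If $g$ is univalent in $D(a,r)$, then its image
contains $D(g(a),|g'(a)|r/4)$, and $|g'(z)|\leq81|g'(z')|$ whenever $|z-a|$
and $|z'-a|$ are at most $r/2$.

\section{Proof of Theorem~\ref{thm1}}

Fix $\delta$ with $0<\delta<\delta(\infty,f)$ and a number $\rho$ greater than
the order of~$f$. We work in logarithmic coordinates and put
\[
\T(t):=T(e^t,f)\quad\text{and}\quad u(w):=\log|f(e^w)|.
\]
By~\eqref{1a} the function $\T$ grows at least exponentially, and there is
$W>2$ such that
\begin{equation}\label{3a}
\delta\,\T(t+W-1)\geq 8\,\T(t+1)
\end{equation}
for large~$t$. With $A:=\exp(6\rho(W+3))$ we call $t$ \emph{regular} if
\[
\T(t+W+3)\leq A\,\T(t).
\]

\begin{lemma}\label{lemma31}
For large $Y$, the set $G_Y$ of regular points in $[Y,2Y]$ has length at least
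$Y/2$.
\end{lemma}

\begin{proof}
Since $\log\T$ is increasing and eventually positive,
\[
\int_Y^{2Y}\log\frac{\T(t+W+3)}{\T(t)}\,dt
\leq (W+3)\log\T(2Y+W+3)\leq 3\rho(W+3)Y
\]
for large~$Y$. The integrand is nonnegative, and it exceeds $6\rho(W+3)$
outside~$G_Y$.
\end{proof}

For $\omega\in\C$ we consider the rectangle
\[
R(\omega):=\{\omega+x+iy:\ 0\leq x\leq W,\ 0\leq y\leq2\pi\}
\]
and denote its diameter by~$D$. In the next two lemmas $t:=\re\omega$ is
regular and sufficiently large, and
\[
R:=R(\omega),\qquad r:=e^t,\qquad Y:=2\,\T(t+1).
\]
The letters $c$ and $C$, with or without subscripts, denote positive constants
that do not depend on~$\omega$.

Let $F$ be a local branch of $\log f(e^w)$. Its derivative does not depend on
the branch, and $|F'|=|\nabla u|$. We apply Lemma~\ref{PJ} with $s=e^{W+2}r$.
Since $t$ is regular, we have $T(es,f)\leq AY$, and hence $n\leq CY$
by~\eqref{2a}. Put
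\[
S_p(w):=\sum_{j=1}^n\left(\frac{r}{|e^w-z_j|}\right)^p\quad\text{for}\ p=1,2.
\]
For $w\in R$ we have $|e^w|\leq s/4$. Using Cauchy's estimate for $H'$ and the
inequality $S_1\leq n+S_2$, we find that
\begin{equation}\label{3b}
|F'|\leq C(Y+S_1)\quad\text{and}\quad|F''|\leq C(Y+S_2)\quad\text{in}\ R.
\end{equation}
The map $w\mapsto e^w/r$ is injective in the interior of~$R$, and the modulus
of its derivative lies between $1$ and~$e^W$. Thus each term of $S_1$ has
bounded norm in $L^{3/2}(R)$. It follows that $u\in W^{1,3/2}(R)$ and
\begin{equation}\label{3c}
\|\nabla u\|_{L^{3/2}(R)}\leq CY.
\end{equation}

\begin{lemma}\label{lemma32}
There are points in $R$ where $u\leq Y$ and points where $u\geq2Y$. Moreover,
for suitable $c_1$, $c_2$ and $C_1$, the set
\[
\Omega:=\{w\in R:\ u(w)\in G_Y,\ c_1Y\leq|F'(w)|\leq C_1Y\}
\]
has area at least~$c_2$.
\end{lemma}

\begin{proof}
The mean of $u^+$ over the vertical cross-section of $R$ with real part $x$ is
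$m(e^x,f)$. For $t\leq x\leq t+1$ it is at most $Y/2$. Hence $u\leq Y$ on a
subset of $R$ of area at least~$\pi$, and Lemma~\ref{poincare} and~\eqref{3c}
give
\[
\|(u-2Y)^+\|_{L^{3/2}(R)}\leq CY.
\]
For $t+W-1\leq x\leq t+W$ the mean is at least $4Y$ by~\eqref{3a}. By
H\"older's inequality,
\[
4\pi Y\leq\int_R(u-2Y)^+\leq CY\left(\area\{w\in R:u(w)\geq2Y\}\right)^{1/3}.
\]
Thus $u\geq2Y$ on a subset of $R$ of area at least~$c$.

Now let $\Phi(y):=\length(G_Y\cap(-\infty,y])$. Then $\Phi\circ u$ vanishes
where $u\leq Y$. By Lemma~\ref{lemma31} it is at least $Y/2$ where $u\geq2Y$.
Its gradient is $\nabla u$ almost everywhere on $u^{-1}(G_Y)$, and zero almost
everywhere off this set. Lemma~\ref{poincare} with $p=1$ therefore yields
\[
\int_{R\cap u^{-1}(G_Y)}|F'|\geq c\int_R\Phi\circ u\geq c_0Y.
\]
Put $c_1:=c_0/(2\area R)$, and let $\Omega_0$ be the part of
$R\cap u^{-1}(G_Y)$ where $|F'|\geq c_1Y$. Then
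\[
\frac{c_0Y}{2}\leq\int_{\Omega_0}|F'|\leq CY(\area\Omega_0)^{1/3}
\]
by~\eqref{3c}, so that $\area\Omega_0\geq2c_2$ for some~$c_2$. Finally,
\eqref{3c} shows that the set where $|F'|>C_1Y$ has area at most $c_2$ if
$C_1$ is large.
\end{proof}

\begin{lemma}\label{lemma33}
There are finitely many points $\omega_\nu$ with $\re\omega_\nu\in G_Y$ and
univalent maps $\phi_\nu:D(\omega_\nu,2D)\to R$ with disjoint images such that
\[
f(\exp\phi_\nu(w))=\exp w,\qquad|\phi_\nu'(w)|\leq \frac CY,\qquad
\sum_\nu\area\phi_\nu(R(\omega_\nu))\geq c.
\]
\end{lemma}

\begin{proof}
The set of $w\in R$ with $|e^w-z_j|<rY^{-2/3}$ for some $j$ has area at most
$CY^{-1/3}$. The integral of $S_2$ over the rest of $R$ is at most $CY\log Y$.
Hence the area of the set where $S_2>Y^{3/2}$ tends to $0$ as $t\to\infty$.
Therefore
\[
\Omega':=\{b\in\Omega:\ S_2(b)\leq Y^{3/2},\ D(b,Y^{-4/5})\subset R\}
\]
has area at least $c_2/2$.

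Let $b\in\Omega'$. Then $|e^b-z_j|\geq rY^{-3/4}$ for all~$j$. For
$w\in D(b,Y^{-4/5})$ we thus have $|e^w-z_j|\geq|e^b-z_j|/2$. So a branch $F$
exists in this disk, and~\eqref{3b} gives
\[
|F'(w)-F'(b)|\leq CY^{3/2}Y^{-4/5}\leq\tfrac12|F'(b)|
\]
there. In particular, $F$ is univalent in the disk. Its image contains the
disk of radius $c_1Y^{1/5}/4$ around $F(b)$, and this radius exceeds~$2D$. The
inverse $\phi_b$ of $F$ on $D(F(b),2D)$ satisfies
\[
\frac{1}{2C_1Y}\leq|\phi_b'|\leq\frac{2}{c_1Y},
\]
and so its image lies in $D(b,4D/(c_1Y))$.

We choose a maximal set of points $b_\nu\in\Omega'$ with mutual distances at
least $8D/(c_1Y)$. It has at least $cY^2$ elements. The points
$\omega_\nu:=F(b_\nu)$ and the maps $\phi_\nu:=\phi_{b_\nu}$ have the required
properties.
\end{proof}

Since $\re\omega_\nu$ is regular and $\re\omega_\nu\geq Y\geq2\re\omega$, the
lemma can be applied again to each~$\omega_\nu$. We start with a large regular
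number $\omega^0$ and put $\mathcal V_0:=\{R(\omega^0)\}$. Let $\mathcal V_k$
consist of the sets
\[
V=(\phi^1\circ\dots\circ\phi^k)(R(\omega^k)),
\]
where $(\omega^j,\phi^j)$ is any one of the pairs which Lemma~\ref{lemma33}
associates with~$\omega^{j-1}$. The composition is univalent in
$D(\omega^k,2D)$, so it has bounded distortion on $R(\omega^k)$. Thus the
members of $\mathcal V_{k+1}$ fill a fixed proportion of~$V$. As
$\re\omega^j\geq2^j$, we also have $\diam V\leq DC^k2^{-k(k+1)/2}$. By
Lemma~\ref{mcmullen} the set $\Sigma:=\bigcap_k\bigcup_{V\in\mathcal V_k}V$
has dimension~$2$, and so does $\exp\Sigma$.

Let $w\in\Sigma$ and $z=e^w$, and let $V_k$ be the member of $\mathcal V_k$
containing~$w$. Then $f^k(\exp V_k)=\exp R(\omega^k)$, and hence $z\in I(f)$.

Suppose that $z\in F(f)$. Then the iterates tend to $\infty$ uniformly in a
disk around~$z$, so that $\log|f^{k+1}|$ is positive and harmonic there for
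large~$k$. Since the sets $\exp V_k$ shrink to~$z$, Harnack's inequality shows
that the ratio of the maximum and the minimum of $\log|f^{k+1}|$ on $\exp V_k$
tends to~$1$. But this ratio is at least $2$ by the first assertion of
Lemma~\ref{lemma32}. Thus $\exp\Sigma\subset I(f)\cap J(f)$, and
Theorem~\ref{thm1} is proved.

\section{Proof of Theorem~\ref{thm2}}

Let $t_1$ be large, and put $t_2:=t_1^2$, $w_0:=1$ and $\eps_k:=1/(2\sqrt k)$.
For $k\geq1$ we define recursively
\begin{gather*}
\alpha_k:=e^{t_k},\qquad\beta_k:=e^{(1-\eps_k)t_{k+1}},\qquad
n_k:=\lceil t_{k+1}\rceil,\\
w_k:=w_{k-1}\left(\frac{\beta_k}{\alpha_k}\right)^{n_k},\qquad
t_{k+2}:=\log w_k+2\log t_{k+1}.
\end{gather*}
The estimates below hold once $t_1$ exceeds an absolute constant. We have
\begin{equation}\label{4a}
\tfrac14t_k^2\leq t_{k+1}\leq t_k^2\quad\text{and}\quad k\leq\log t_k .
\end{equation}
This follows by induction, since~\eqref{4a} gives
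$t_{k+2}=(1-\eps_k)t_{k+1}^2+O(t_{k+1}^{3/2})$. We also note that
\begin{equation}\label{4b}
w_{k-1}\geq e^{t_k}\beta_k\quad\text{and}\quad\alpha_{k+1}=t_k^2w_{k-1}
\quad\text{for}\ k\geq2 .
\end{equation}
Thus $\alpha_k<\beta_k<w_{k-1}<\alpha_{k+1}$ for $k\geq 2$, and the ratios of
consecutive terms are large.

With $\tau_k:=\exp((\log t_k)^2)$ and $m_k:=\lceil2t_{k+2}/\log\tau_k\rceil$
we put
\[
P_k(z):=\frac{1+(z/\alpha_k)^{n_k}}{1+(z/\beta_k)^{n_k}},\qquad
Q_k(z):=\left(1+\left(\frac{w_{k-1}}{\tau_k^2(z-w_{k-1})}\right)^{m_k}
\right)^{-1},
\]
except that $Q_1:=1$. We will show that
\[
f:=\prod_{k=1}^\infty P_kQ_k
\]
has the required properties. The zeros and poles of $P_k$ and $Q_k$ lie in the
interiors of the closed annuli
\begin{align*}
A_k&:=\{z:\ \alpha_k/2\leq|z|\leq2\beta_k\} &&(k\geq1),\\
B_k&:=\{z:\ w_{k-1}/\tau_k^3\leq|z-w_{k-1}|\leq w_{k-1}/\tau_k\} &&(k\geq2),
\end{align*}
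respectively. We call these the annuli of \emph{generation}~$k$. They are
pairwise disjoint, and we denote the union of all of them by~$X$. The disks
\[
\Delta_0:=D(0,2)\quad\text{and}\quad\Delta_k:=D(w_k,w_k/\tau_{k+1}^3)\quad(k\geq1)
\]
do not meet~$X$. Finally, put $\eta_k:=\exp(-\sqrt{t_k})$, so that
\begin{equation}\label{4c}
\eta_k\tau_{k+1}^3\leq t_k^{-2}.
\end{equation}

\begin{lemma}\label{lemma41}
The product defines a transcendental meromorphic function. For
$\alpha_k/3\leq|z|\leq\alpha_{k+1}/2$ we have
\begin{equation}\label{4d}
f=w_{k-1}P_kQ_ke^{h_k},
\end{equation}
where $h_k$ is holomorphic and $|h_k|\leq\eta_k$. Each boundary circle of $X$
is mapped into one of the disks~$\Delta_j$, and $\C\setminus X$ lies in the
basin of an attracting fixed point.
\end{lemma}

\begin{proof}
The definitions give
\begin{equation}\label{4e}
\begin{aligned}
|\log P_j(z)|&\leq4\cdot2^{-n_j}&&\text{if}\ |z|\leq\alpha_j/2,\\
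|\log(P_j(z)w_{j-1}/w_j)|&\leq4(\beta_j/|z|)^{n_j}&&\text{if}\ |z|\geq2\beta_j,\\
|\log Q_j(z)|&\leq2e^{-2t_{j+2}}&&\text{if}\ |z-w_{j-1}|\geq w_{j-1}/\tau_j .
\end{aligned}
\end{equation}
In particular, the product converges.

Let $\alpha_k/3\leq|z|\leq\alpha_{k+1}/2$. We use the first estimate for
$j>k$. We use the second one for $j<k$, where its right side is at most
$12\exp(-\eps_{k-1}t_k)$. The third one is used for $j=k-1$ and for $j>k$. For
$j\leq k-2$ we have $w_{j-1}\leq\alpha_{k-1}$ and hence
$|\log Q_j(z)|\leq12\alpha_{k-1}/\alpha_k$. By~\eqref{4a} these bounds add up
to less than~$\eta_k$, which proves~\eqref{4d}. For $k=1$ the argument applies
in the whole disk $|z|\leq\alpha_2/2$.

From~\eqref{4c}, \eqref{4d} and~\eqref{4e} we see that $f$ maps the disk
$|z|\leq\alpha_1/2$ into $D(1,1/2)$. So this disk lies in an attracting basin.
We also see that $f$ maps
\[
\{z:\ 2\beta_k\leq|z|\leq\alpha_{k+1}/2,\ |z-w_{k-1}|\geq w_{k-1}/\tau_k\}
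\]
into~$\Delta_k$. On the closure of $\Delta_{k-1}$, where $k\geq2$, we have
\[
|f|\leq2w_k|Q_k|\leq4w_ke^{-2t_{k+2}}<1.
\]
The remaining assertions follow from these three facts.
\end{proof}

\begin{lemma}\label{lemma42}
We have $\delta(\infty,f)=1$ and $T(r,f)=O((\log r)^4)$.
\end{lemma}

\begin{proof}
Let $r=e^t$ with $t_k\leq t\leq t_{k+1}$ and $k$ large, and put
$U:=t_{k+1}(1+t-t_k)$. Counting the zeros of $P_{k-1}$ and $P_k$ we obtain
\[
N(r,1/f)\geq n_{k-1}(t_k-t_{k-1})+n_k(t-t_k)\geq U/2 .
\]

We now estimate $N(r,f)$. The annuli of generation at most $k-2$ contain
$o(t_k)$ poles, and these contribute $o(t_kt)=o(U)$. Generation $k-1$
contributes at most
\[
n_{k-1}(t-t_k+\eps_{k-1}t_k)+m_{k-1}\left(t-t_k+\log(2t_{k-1}^2)\right)=o(U).
\]
Generation $k$ contributes only if $t\geq(1-\eps_k)t_{k+1}$. Then
$U\geq t_{k+1}^2/4$, and the contribution is at most
\[
n_k\eps_kt_{k+1}+m_k\log(2t_k^2)=o(t_{k+1}^2).
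\]
Hence $N(r,f)=o(N(r,1/f))=o(T(r,f))$, that is, $\delta(\infty,f)=1$.

The circle $|z|=\alpha_{k+1}/2$ is mapped into~$\Delta_k$. For
$\alpha_k/2\leq r\leq\alpha_{k+1}/2$ and large $k$ we thus have
$T(r,f)\leq2\log w_k\leq2t_k^4$, which proves the second claim.
\end{proof}

To each of our annuli $E$ we assign a center $c_E$, a degree $d_E$ and two
values $p_E$ and $q_E$ by
\[
(c_E,d_E,p_E,q_E):=
\begin{cases}
(0,\,n_k,\,w_{k-1},\,w_k)&\text{if}\ E=A_k,\\
(w_{k-1},\,m_k,\,0,\,w_k)&\text{if}\ E=B_k.
\end{cases}
\]
We denote by $\ell_E$ the logarithm of the ratio of the radii of~$E$.

\begin{lemma}\label{lemma43}
Let $E$ and $E'$ be among these annuli, with $E$ of generation~$k$. Then
$f:E\cap f^{-1}(E')\to E'$ is an unbranched covering of degree~$d_E$. If
$z\in E$ and $w=f(z)\in E'$, then
\begin{equation}\label{4f}
(z-c_E)f'(z)=\left(1+O(t_k^{-2})\right)d_E\,\frac{(w-p_E)(q_E-w)}{q_E-p_E},
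\end{equation}
with an absolute implied constant.
\end{lemma}

\begin{proof}
We omit the index~$E$. Let $g:=w_{k-1}P_k$ if $E=A_k$ and $g:=w_kQ_k$ if
$E=B_k$. Then $(g-p)/(q-g)$ is a constant multiple of $(z-c)^d$, so that
\[
(z-c)g'=d\,\frac{(g-p)(q-g)}{q-p}.
\]
By~\eqref{4d} and~\eqref{4e} we have $f=ge^h$ with $|h|\leq2\eta_k$ in
$D(z,|z-c|/3)$. Hence $g(z)=w(1+O(\eta_k))$ and, by Cauchy's estimate,
\[
(z-c)f'(z)=e^{h(z)}d\,\frac{(g(z)-p)(q-g(z))}{q-p}+O(\eta_k|w|).
\]
As $w$ lies in none of the disks $\Delta_j$, both $|w-p|$ and $|w-q|$ are at
least $|w|/(2\tau_{k+1}^3)$. Since $|q-p|\leq|w-p|+|w-q|$, this also gives
$|w-p||w-q|/|q-p|\geq|w|/(4\tau_{k+1}^3)$. Now~\eqref{4f} follows
from~\eqref{4c}. In particular, $f'(z)\neq0$.

Each boundary circle of $E$ is mapped into a disk disjoint from~$E'$. By the
argument principle, every $w\in E'$ has as many preimages in $E$ as $f$ has
poles there, and this number is~$d$. All these preimages are simple and lie in
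the interior of~$E$, so the map is a covering.
\end{proof}

Fix $0<\sigma\leq1/2$ and put $s:=1+\sigma$. For $E$ of generation $k$ we
define
\[
\mu(E):=\ell_E^\sigma\,k^{\sigma/4}\quad\text{and}\quad
\gamma(E,E'):=\max_{z\in E\cap f^{-1}(E')}
\frac{|f(z)-c_{E'}|}{|(z-c_E)f'(z)|}.
\]

\begin{lemma}\label{lemma44}
There is a number $t^*(\sigma)$, depending only on~$\sigma$, such that if $E$
has generation $k$ and $t_k\geq t^*(\sigma)$, then
\begin{equation}\label{4g}
\sum_{E'}d_E\,\gamma(E,E')^s\mu(E')<\mu(E).
\end{equation}
\end{lemma}

\begin{proof}
Write $p=p_E$ and $q=q_E$. Let $E'$ have generation $j$, and put
\[
\kappa:=\max_{w\in E'}\frac{|w-c_{E'}||q-p|}{|w-p||w-q|}
=\max_{w\in E'}\left|\frac{w-c_{E'}}{w-p}-\frac{w-c_{E'}}{w-q}\right|.
\]
We have $d_E\ell_E\geq\log(w_k/w_{k-1})\geq t_{k+2}-2t_{k+1}$ if $E=A_k$, and
$d_E\ell_E\geq4t_{k+2}$ if $E=B_k$. By~\eqref{4f}, the term of~\eqref{4g}
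belonging to~$E'$, divided by $\mu(E)$, is therefore at most
\begin{equation}\label{4h}
\left(1+O(t_k^{-1})\right)\kappa^s
\left(\frac{\ell_{E'}}{t_{k+2}}\right)^\sigma\left(\frac jk\right)^{\sigma/4}.
\end{equation}
Note that $\ell_{A_j}\leq(1-\eps_j)t_{j+1}$ and $\ell_{B_j}\leq t_j$. We
distinguish three cases, in which all implied constants are absolute.

Suppose first that $E'=A_{k+1}$. For $w\in E'$ we have
$t_k^2p/2\leq|w|\leq2e^{-t_{k+1}}q$, and thus $\kappa\leq1+O(t_k^{-1})$.
Moreover,
\[
(1-\eps_{k+1})\left(1+\frac1k\right)^{1/4}
\leq\exp\left(-\frac1{2\sqrt{2k}}+\frac1{4\sqrt k}\right)
\leq\exp\left(-\frac1{10\sqrt k}\right).
\]
So~\eqref{4h} is at most $\exp(-\sigma/(10\sqrt k))+O(t_k^{-1})$.

Next let $j\leq k+1$ and $E'\neq A_{k+1}$. Then $\ell_{E'}\leq t_{k+1}$. The
spacing of the annuli shows that $|w-c_{E'}|\leq2|w-v|$ for $w\in E'$ and all
$v\in\{0,w_0,w_1,\dots\}$, so that $\kappa\leq4$. These annuli together
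contribute $O(kt_{k+1}^{-\sigma})$.

Finally let $j\geq k+2$. For $w\in E'$ we have
$|w|\geq\alpha_j/2\geq t_jq/2$ by~\eqref{4a} and~\eqref{4b}, and also
$|w-c_{E'}|\leq|w|$. Hence $\kappa\leq8/t_j$. As $\ell_{E'}\leq t_j^2$, the
expression~\eqref{4h} is $O(jt_j^{-1/2})$. The sum over these annuli is
$O(t_k^{-\sigma})$.

Altogether the left side of~\eqref{4g} is at most
\[
\left(\exp\left(-\frac{\sigma}{10\sqrt k}\right)+O(kt_k^{-\sigma})\right)\mu(E).
\]
Since $k\leq\log t_k$, this is less than $\mu(E)$ when $t_k$ is large.
\end{proof}

\begin{lemma}\label{lemma45}
Suppose that $t_{k_0}\geq t^*(\sigma)$. Then the set $\Lambda$ of points whose
orbit remains in the annuli of generation at least $k_0$ has $s$-dimensional
Hausdorff measure zero.
\end{lemma}

\begin{proof}
We fix an annulus $E_0$ of generation at least~$k_0$, with outer radius~$r_0$,
and show that the $s$-dimensional Hausdorff content of $\Lambda\cap E_0$ is
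zero. For a sequence $\mathbf E=(E_0,\dots,E_N)$ of annuli we put
\begin{gather*}
V(\mathbf E):=\{z:\ f^i(z)\in E_i\ \text{for}\ 0\leq i\leq N\},\\
\Gamma:=\prod_{i=0}^{N-1}\gamma(E_i,E_{i+1}),\qquad
\Pi(\mathbf E):=\Gamma^s\prod_{i=0}^{N-1}d_{E_i}.
\end{gather*}
By Lemma~\ref{lemma43}, the map $f^N:V(\mathbf E)\to E_N$ is a covering of
degree $\prod_{i<N} d_{E_i}$.

Let $V$ be a component of $V(\mathbf E)$ on which the degree is~$d$, and let
$h:=\ell_{E_N}/d$. There is a conformal map $\Psi$ of the cylinder
$[0,h]\times(\R/2\pi\Z)$ onto $V$ such that $f^N(\Psi(\zeta))-c_{E_N}$ is a
constant multiple of~$e^{d\zeta}$. The chain rule gives
$|\Psi'|\leq M:=r_0d\,\Gamma$.

If $h\leq1$, we cover the cylinder by at most $8/h$ squares of side~$h$. This
covers $V$ by at most $8/h$ sets of diameter at most~$2hM$. If $h>1$, we use
that $\diam V\leq\pi M$, which holds because the outer boundary curve of $V$
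has length at most~$2\pi M$. In both cases the content of $V$ is at most
\[
32\,h^\sigma M^s=32\,r_0^s\,\ell_{E_N}^\sigma\,d\,\Gamma^s.
\]
Summing over the components, we find that the content of $V(\mathbf E)$ is at
most
\begin{equation}\label{4i}
32\,r_0^s\,j^{-\sigma/4}\,\Pi(\mathbf E)\mu(E_N),
\end{equation}
where $j$ is the generation of~$E_N$.

Let $K$ and $n$ be large integers. We follow the itinerary of a point of
$\Lambda\cap E_0$ until it first reaches a generation greater than~$K$, but
for at most $n$ steps. Repeated use of~\eqref{4g} shows that the sum of
$\Pi(\mathbf E)\mu(E_N)$ over all sequences obtained in this way is at most
$\mu(E_0)$. There are only finitely many annuli of generation between $k_0$
and~$K$. For these, \eqref{4g} holds with $\theta\mu(E)$ on the right, for some
$\theta=\theta(K)<1$. The sum over the sequences which never exceed generation
$K$ is thus at most $\theta^n\mu(E_0)$. By~\eqref{4i} the content of
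$\Lambda\cap E_0$ is at most
\[
32\,r_0^s\,\mu(E_0)\left(K^{-\sigma/4}+\theta^n\right).
\]
We let first $n$ and then $K$ tend to~$\infty$.
\end{proof}

To complete the proof, let $\sigma_0:=\min\{\eps,1/2\}$ and choose
$t_1\geq t^*(\sigma_0)$. By Lemma~\ref{lemma41}, the orbit of a point of
$J(f)$ either ends at a pole or remains in~$X$. The first alternative occurs
for only countably many points. Lemma~\ref{lemma45} with $k_0=1$ thus gives
$\dimH J(f)\leq1+\eps$.

For arbitrary $\sigma\in(0,1/2]$ there is $k_0$ with $t_{k_0}\geq t^*(\sigma)$.
Every escaping orbit remains in $X$, and hence eventually enters the
corresponding set~$\Lambda$. Preimages under nonconstant holomorphic maps have
no larger dimension, so $\dimH I(f)\leq1+\sigma$. Hence $\dimH I(f)\leq1$.

For the opposite inequality let $k\geq2$, and consider a curve in $A_k$ joining
the two boundary circles. Its image is a curve on the sphere joining
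$\Delta_{k-1}$ to~$\Delta_k$. These disks are separated by $A_{k+1}$, so the
image has a subcurve in $A_{k+1}$ which joins the boundary circles of that
annulus. By induction and compactness, every radial segment crossing $A_2$
contains a point $z$ with $f^i(z)\in A_{2+i}$ for all~$i$. Thus the Lipschitz
map $z\mapsto z/|z|$ sends $I(f)\cap A_2$ onto the unit circle, and
$\dimH I(f)\geq1$. Together with Lemma~\ref{lemma42}, this proves
Theorem~\ref{thm2}.

\section{The minimum modulus of functions with deficient poles}

Edrei and Fuchs~\cite{EF} showed that a meromorphic function with two deficient
values has positive lower order. The following proposition is a variant of
their result. It shows that~\eqref{1b} implies~\eqref{1a}, and so completes the
proof of Corollaries~\ref{cor1} and~\ref{cor2}.

\begin{proposition}\label{minmod}
Let $f$ be a transcendental meromorphic function with $\delta(\infty,f)>0$.
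If~\eqref{1a} fails for every $K>1$, then
\[
\limsup_{r\to\infty}\frac{\log L(r,f)}{T(r,f)}\geq\delta(\infty,f).
\]
\end{proposition}

\begin{proof}
Let $K\geq16$. There are arbitrarily large $r$ with $T(Kr,f)\leq2T(r,f)$. For
such $r$ we apply Lemma~\ref{PJ} with $s=\sqrt K\,r$, and~\eqref{2a} with
$\lambda=\sqrt K$. Writing $C$ for absolute constants, we obtain
\[
n\leq\frac{C\,T(r,f)}{\log K}\quad\text{and}\quad
|H(z)|\leq\frac{C\,T(r,f)}{\sqrt K\,r}\quad\text{for}\ |z|\leq2r.
\]
The area integral of $1/|z-z_j|$ over $D(0,2r)$ is at most~$4\pi r$. Hence
that of $|f'/f|$ is at most $Cr\,T(r,f)/\log K$, and there is $r'\in[r,2r]$
such that
\[
\log M(r',f)-\log L(r',f)\leq\int_{|z|=r'}\left|\frac{f'(z)}{f(z)}\right||dz|
\leq\frac{C\,T(r',f)}{\log K}.
\]
As $m(r',f)>0$ for large $r$, we have $\log M(r',f)\geq m(r',f)$. The upper
limit in question is therefore at least $\delta(\infty,f)-C/\log K$, and the
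conclusion follows by letting $K\to\infty$.
\end{proof}

\end{document}
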